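\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{assum}[prop]{Assumption}
\numberwithin{equation}{section}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\HH{\mathcal H}
\def\BB{\mathcal B}
\def\GG{\mathcal G}
\def\LL{\mathcal L}
\def\NN{\mathcal N}
\def\OO{\mathcal O}
\def\KK{\mathcal K}
\def\ZZ{\mathcal Z}
\def\vep{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title[Polynomial matrix models at low temperature]{The large $N$ limit of polynomial matrix models at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
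We study multi-matrix models with an arbitrary polynomial potential $V_\beta=\beta U+W$. It is not known whether their free energy converges when the dimension $N$ goes to infinity. We prove that it does up to an error $o(\ln\beta)$. Thus the entropy term of order $\ln\beta$, which decides between the ground states of $U$, is the same along all sequences of dimensions. We assume neither convexity nor any property of the minimizers of $U$. We also prove that the limsup can be replaced by a liminf in the maximal free entropy dimension of a finitely presented algebra, and that non-degenerate models select the ground states of maximal free entropy dimension. An example shows that in general the coefficient of $\ln\beta$ has no limit as $\beta\to\infty$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Integrals over several large matrices enumerate maps \cite{BIPZ}, serve as toy models of gauge theory, and underlie Voiculescu's free entropy \cite{V02}. In each of these fields, the first question about
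$$I_N(V)=\int \exp\{-N\Tr V(X_1,\dots,X_\ell)\}\,dX_1\cdots dX_\ell ,$$
where $V$ is a polynomial in $N\times N$ Hermitian matrices, is whether the free energy $N^{-2}\ln I_N(V)$ has a limit.

For one matrix it does \cite{BAG}. For several matrices, convergence is known for interactions that reduce to spherical integrals \cite{GZ}, for small perturbations of a quadratic potential \cite{GM06,PS}, and for convex potentials \cite{GS,Dab,Jek20}. The general case is open; see \cite{DJ} for a recent account. It is a form of the question whether the limsup in the definition of microstates free entropy can be replaced by a liminf, and of the large deviation problem for several Gaussian matrices \cite{BCG,Jek26a}. One hoped to settle it by identifying microstates with non-microstates free entropy, but these two quantities were recently shown to differ \cite{OAI,Jek26b}.

Guionnet and Maurel-Segala \cite{GMS} proposed to approach non-convex models through the low temperature regime, in which
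$$V_\beta=\beta U+W$$
and $\beta$ is large. They proved a general bound on the norms of the matrices and analyzed three families: $U$ strictly convex, $U$ a sum of polynomials in one variable, and $U=-[X_1,X_2]^2$. In the second family, the masses of the wells are determined by the term of order $\ln\beta$ in the free energy.

For a general $U$, an elementary argument only shows that the free energy equals $-\beta$ times the ground state energy, up to $O(\ln\beta)$. It consists in repeating a matrix along the diagonal. This preserves energy but not entropy. From $e^{cN^2}$ configurations in dimension $N$ it produces $e^{ckN^2}$ block diagonal ones in dimension $kN$, whereas $e^{ck^2N^2}$ are needed.

In this article we recover the missing configurations at the order $\ln\beta$. For every polynomial potential, the limsup and the liminf of the free energy differ by $o(\ln\beta)$. To our knowledge, this is the first result on the convergence problem that goes beyond the ground state energy without a structural assumption on the potential. It yields large deviation principles with matching bounds at speed $N^2\ln\beta$. At zero temperature the method gives an exact statement: the approximate matrix solutions of any finite system of polynomial equations have a well-defined dimension, as a limit over all $N$. We do not prove convergence at a fixed value of $\beta$, and that question remains open.

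The idea is as follows. We add a Gaussian perturbation to a typical configuration and run a penalized gradient descent back towards the low energy set. In dimension $N$, B\'ezout's theorem bounds the number of critical points. Hence, if the initial distribution has a large entropy, the Hessian at the end point must have many flat directions. The spectral distribution of this Hessian only depends on non-commutative moments, so the same flat directions appear when the procedure is run in a much larger dimension. There they turn the Gaussian noise into entropy. A Gibbs measure at low temperature has structure at many scales, and we treat these scales simultaneously by applying the procedure to a tree of replicas.

Some ingredients come from elsewhere. Shlyakhtenko \cite{Shl} bounded the free entropy dimension from below by running a diffusion from a given microstate, under regularity hypotheses on a derivation. The use of degree bounds that do not depend on the coefficients to control entropy goes back to Yomdin \cite{Yom}. Our decomposition into scales is in the spirit of the local entropy averages of Hochman and Shmerkin \cite{HS}, and the replicas are built from the Gaussian observation process of stochastic localization \cite{Eld}.

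\section{Notations and main results}

Let $\HH_N$ be the space of $N\times N$ Hermitian matrices and $\tr=N^{-1}\Tr$. For a tuple $X$ we set $\|X\|_2^2=\sum_i\tr X_i^*X_i$, and $\|X\|_\infty$ is the largest of the operator norms of the $X_i$. Distances, gradients and Hessians refer to $\|\cdot\|_2$. The Lebesgue measure on $\HH_N^m$ is normalized by
$$\int e^{-N^2\|X\|_2^2/2}\,dX=1 ,$$
so that the integrand is the density of a tuple of independent GUE matrices. We let $\BB_N=\{X\in\HH_N^\ell:\|X\|_\infty\le1\}$. Its measure is $e^{O(N^2)}$. Any other radius is reduced to this one by scaling.

The empirical distribution of $X$ is the linear form $\hat\mu_X(P)=\tr P(X)$ on non-commutative polynomials. We denote by $\Sigma$ the closure, for the convergence of moments, of $\{\hat\mu_X:X\in\BB_N,\ N\ge1\}$. It is compact and metrizable. Potentials are self-adjoint polynomials. We write $|V|$ for the sum of the moduli of the coefficients of $V$, and $e(V)=\min_{\tau\in\Sigma}\tau(V)$. For $\varphi\in C(\Sigma)$ we put
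$$F_N(V,\varphi)=\frac1{N^2}\ln\int_{\BB_N}\exp\big\{-N^2\big(\hat\mu_X(V)+\varphi(\hat\mu_X)\big)\big\}\,dX,\qquad F_N(V)=F_N(V,0).$$
Our main result is the following.

\begin{theorem}\label{main}
Fix $\ell,p\ge1$, $\psi\in C(\Sigma)$ and $\vep>0$. There exists $\beta_0$ such that, for every $\beta\ge\beta_0$ and every potential $V$ of degree at most $p$ with $|V|\le\beta$,
$$\limsup_{N\to\infty}F_N(V,\psi\ln\beta)-\liminf_{N\to\infty}F_N(V,\psi\ln\beta)\le\vep\ln\beta .$$
\end{theorem}

The cutoff can be removed when the potential confines the matrices.

\begin{corollary}\label{nocut}
Let $V_\beta=\beta U+W$. Assume that there exists $a\ge0$ such that, for all large $\beta$, the integrals $I_N(V_\beta)$ are finite and the corresponding probability of $\{\|X\|_\infty\le\beta^a\}$ goes to one as $N\to\infty$. Then
$$\limsup_{N\to\infty}\frac{\ln I_N(V_\beta)}{N^2}-\liminf_{N\to\infty}\frac{\ln I_N(V_\beta)}{N^2}=o(\ln\beta).$$
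\end{corollary}

By \cite[Theorems 2.2 and 2.5]{GMS}, the hypothesis holds when, in the terminology of that paper, $U$ is $(\eta,A,I)$-trapping with $\eta\ge0$ and $W$ is $(\eta',A',I)$-trapping with $\eta'>0$.

Let $\Q^N_\beta$ be the probability measure on $\BB_N$ with density proportional to $e^{-N\Tr V_\beta}$. We say that the \emph{low temperature large deviation principle} holds with a lower semicontinuous rate function $\mathcal I$ if, for all open $\OO\subset\Sigma$ and closed $\KK\subset\Sigma$,
\begin{align*}
\liminf_{\beta\to\infty}\liminf_{N\to\infty}\frac{\ln\Q^N_\beta(\hat\mu_X\in\OO)}{N^2\ln\beta}&\ge-\inf_\OO\mathcal I,\\
\limsup_{\beta\to\infty}\limsup_{N\to\infty}\frac{\ln\Q^N_\beta(\hat\mu_X\in\KK)}{N^2\ln\beta}&\le-\inf_\KK\mathcal I .
\end{align*}

\begin{corollary}\label{ldp}
Let $U,W$ be arbitrary potentials. Every sequence of values of $\beta$ going to infinity has a subsequence along which the low temperature large deviation principle holds.
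\end{corollary}

Here $N$ runs over all the integers; only the temperatures are extracted.

We turn to zero temperature. The set of \emph{ground states} of $U$ and the sets of its approximate minimizers are
$$\GG=\{\tau\in\Sigma:\tau(U)=e(U)\},\qquad \ZZ_N(\eta)=\{X\in\BB_N:\tr U(X)\le e(U)+\eta\}.$$
If $U=\sum_jP_j^*P_j$ and $e(U)=0$, the ground states are the Connes-embeddable traces of the algebra generated by $\ell$ self-adjoint contractions subject to the relations $P_j=0$.

Let $\Cov_t(A)$ be the least number of balls of radius $t$ covering $A$. For $\tau\in\Sigma$, set
$$\overline D_t(\tau)=\inf_{\OO\ni\tau}\limsup_{N\to\infty}\frac1{N^2}\ln\Cov_t\{X\in\BB_N:\hat\mu_X\in\OO\},$$
where $\OO$ is open, and define $\underline D_t(\tau)$ in the same way with a liminf. Put
$$\delta_0(\tau)=\limsup_{t\to0}\frac{\overline D_t(\tau)}{\ln(1/t)},\qquad \underline\delta_0(\tau)=\liminf_{t\to0}\frac{\underline D_t(\tau)}{\ln(1/t)},\qquad \delta(U)=\sup_{\tau\in\GG}\delta_0(\tau).$$
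By a theorem of Jung \cite{Jung}, $\delta_0$ is Voiculescu's microstates free entropy dimension. We say that two laws are within distance $r$ if they are the laws of two tuples at distance at most $r$ in some tracial von Neumann algebra.

\begin{theorem}\label{dim}
There exists $C$, depending only on $\ell$ and on the degree of $U$, with the following property. For every $\tau\in\GG$ and $0<\sigma<1/C$, there exists $\tau'\in\GG$ within distance $C\sigma$ of $\tau$ such that
$$\underline\delta_0(\tau')\ge\frac{\overline D_\sigma(\tau)-C}{\ln(1/\sigma)} .$$
\end{theorem}

\begin{corollary}\label{cordim}
Let $U$ be any potential.
\begin{enumerate}
\item For every open $\OO\subset\Sigma$, $\sup_{\GG\cap\OO}\delta_0=\sup_{\GG\cap\OO}\underline\delta_0$.
\item We have
$$\delta(U)=\lim_{t\to0}\lim_{\eta\to0}\limsup_{N\to\infty}\frac{\ln\Cov_t(\ZZ_N(\eta))}{N^2\ln(1/t)},$$
and the same holds with a liminf in place of the limsup.
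\item If $U_1$ and $U_2$ depend on disjoint sets of variables, then $\delta(U_1+U_2)=\delta(U_1)+\delta(U_2)$.
\end{enumerate}
\end{corollary}

The last point says that the maximal free entropy dimension of finitely presented algebras is additive under free products. When $U$ grows quadratically away from its minimizers, this dimension also gives the rate function.

\begin{assum}\label{nondeg}
The cyclic gradient of $U$ vanishes in every ground state. Moreover there exists $\kappa>0$ such that, for every $\eta>0$ and all large $N$, each $X\in\BB_N$ is within distance $\kappa(\tr U(X)-e(U))^{1/2}+\eta$ of $\ZZ_N(\eta)$.
\end{assum}

\begin{theorem}\label{select}
Under Assumption \ref{nondeg}, both $\limsup_NF_N(V_\beta)$ and $\liminf_NF_N(V_\beta)$ are equal to
$$-\beta e(U)-\frac{\ell-\delta(U)}2\ln\beta+o(\ln\beta).$$
The low temperature large deviation principle holds, without extraction, with $\mathcal I=+\infty$ outside $\GG$ and $\mathcal I=\frac12(\delta(U)-\delta^+)$ on $\GG$, where $\delta^+$ is the upper semicontinuous envelope of the restriction of $\delta_0$ to $\GG$.
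\end{theorem}

For instance, let $U=\sum_iU^i(X_i)$, where the minima of the $U^i$ are non-degenerate and lie in $(-1,1)$. The dimension is maximal only if each matrix gives the same mass to all its wells, in agreement with \cite{GMS}.

For fixed $N$, resolution of singularities shows that the coefficient of $\ln\beta$ always converges as $\beta\to\infty$. This fails when $N$ goes to infinity first, so Theorem \ref{main} cannot be replaced by an asymptotic expansion in $\beta$.

\begin{prop}\label{example}
There exists a sum of squares $U$ with $e(U)=0$ such that
$$\liminf_{\beta\to\infty}\limsup_{N\to\infty}\frac{F_N(\beta U)}{\ln\beta}<\limsup_{\beta\to\infty}\liminf_{N\to\infty}\frac{F_N(\beta U)}{\ln\beta}.$$
\end{prop}

\section{Changing the dimension}\label{secamp}

For a random tuple $X\in\HH_N^m$ with density $\varrho$, let $h(X)=-N^{-2}\E\ln\varrho(X)$. Conditional entropies and the mutual information $I(\cdot\,;\cdot)$ are normalized in the same way. The letters $S,S',S_0,\dots$ denote GUE tuples of the appropriate length, independent of each other and of the variables to which they are added. The elementary entropy inequalities that we need are collected in Lemma \ref{ent} of the appendix.

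For $M\ge N$, the \emph{amplification} $X^{\uparrow}\in\HH_M^m$ of $X\in\HH_N^m$ is the direct sum of $\lfloor M/N\rfloor$ copies of $X$ and of a zero block. When $N/M\to0$, $\hat\mu_{X^\uparrow}-\hat\mu_X$ goes to zero, uniformly on tuples of bounded norm.

For $J\subset\{1,\dots,m\}$ we write $w_J=(w_i)_{i\in J}$. We let $T_{J,t}$ be the map of $\HH_N^m$ which multiplies $w_J$ by $t>0$ and fixes the other matrices.

\begin{definition}
A \emph{resolvent potential of format} $(m,q,p)$ is a function $g$ on $\bigcup_N\HH_N^m$ which is the normalized trace of a self-adjoint polynomial of degree at most $p$ in the matrices $(L_j(w)\pm\mathrm i)^{-1}$, $1\le j\le q$, where the $L_j(w)$ are real linear combinations of $w_1,\dots,w_m$.
\end{definition}

No bound is imposed on any of the coefficients. In this section $C$ denotes constants that depend \emph{only on the format}. The next proposition says that entropy present between the scales $1$ and $\lambda$ in dimension $N$ can be reproduced, at the same rate, at all scales below $1$ in every large dimension.

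\begin{prop}\label{amp}
Let $g$ be a resolvent potential and $\NN$ an infinite set of integers. For $N\in\NN$, let $w^N\in\HH_N^m$ be random with a finite second moment. Assume that $\P(\|w^N\|_\infty>R)\to0$ for some $R$, and that $\E g(w^N)\le\inf g+A$. Fix a finite list of pairs $(J,\lambda)$ with $\lambda>1$, and set
$$\Gamma^N(J,\lambda)=h(w^N+T_{J,\lambda}S)-h(w^N+S).$$
Then for all large $M$ there exist $N=N(M)\in\NN$, with $N\to\infty$ and $N/M\to0$, and a random $x\in\HH_M^m$ coupled with $a=(w^N)^\uparrow$, such that the following holds with $c=C\ln(2+A)$.
\begin{enumerate}
\item $\E g(x)\le\E g(w^N)+C$ and $\E\|x-a\|_2^2\le C(1+A)$.
\item For every $(J,\lambda)$ in the list and every $t\in(0,1]$,
$$h(x_J+tS\mid a)\ge-\frac{\ln(1/t)}{\ln\lambda}\big(\Gamma^N(J,\lambda)+c\big)-c .$$
\item If $\hat\mu_{w^N}$ converges in probability to a deterministic law, so does $\hat\mu_{(a,x)}$, and the limit is the law of a bounded tuple.
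\end{enumerate}
\end{prop}

\subsection{The entropy of approximate critical points}

The derivatives of a resolvent are products of resolvents. Hence there exists $\Lambda\ge1$, depending on $g$ but not on $N$, which bounds $|g|$, $\|\nabla g\|_2$ and the operator norm of the Hessian $\nabla^2g$, and such that
\begin{equation}\label{taylor}
\|\nabla g(w+\zeta)-\nabla g(w)-\nabla^2g(w)\zeta\|_2\le\Lambda\|\zeta\|_\infty^2 .
\end{equation}

\begin{lemma}\label{bezout}
For any linear map $T$ of $\HH_N^m$, each point has at most $e^{CN^2}$ regular preimages under $w\mapsto w+T\nabla g(w)$.
\end{lemma}

\begin{proof}
Introduce complex matrices $\rho_j$ as additional unknowns, with the equations $(L_j(w)+\mathrm i)\rho_j=1$. These are $2qN^2$ real equations of degree two, and they determine the $\rho_j$ with an invertible differential. The equation $w+T\nabla g(w)=z$ becomes $mN^2$ real equations of degree at most $p+1$ in the entries of $w$ and the $\rho_j$. A regular preimage of $z$ gives a non-degenerate solution of this square system. By B\'ezout's theorem there are at most $(4^q(p+1)^m)^{N^2}$ such solutions.
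\end{proof}

For a random $x\in\HH_N^m$ and $T=T_{J,t}$, we write $H=\nabla^2g(x)$ and
$$\LL(T)=\frac1{2N^2}\E\ln\det\big(1+(T^{1/2}HT^{1/2})^2\big).$$
By the Cauchy--Binet formula, this determinant is the sum of the squares of all the minors of $T^{1/2}HT^{1/2}$. It is therefore a polynomial in $t$ with non-negative coefficients, and $\LL(T_{J,t})$ is a convex function of $\ln t$. In particular, for $t\le1<\lambda$,
\begin{equation}\label{convex}
\LL(1)-\LL(T_{J,t})\le\frac{\ln(1/t)}{\ln\lambda}\big(\LL(T_{J,\lambda})-\LL(1)\big).
\end{equation}

\begin{lemma}\label{key}
Let $\eta=1/\Lambda$. Let $x^\circ,y\in\HH_N^m$ be random with finite second moments and $h(y)>-\infty$, and assume that
$$\E\|x^\circ+\nabla g(x^\circ)-y\|_2^2\le\eta^2.$$
Put $x=x^\circ+\eta S'$, with $S'$ independent of $(x^\circ,y)$. For each $T=T_{J,t}$ there exists $\theta\in[1,2]$ such that
$$h\big(x+\theta T\nabla g(x)\big)\ge h(y)+\LL(T)-\LL(1)-C .$$
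The same holds with all entropies conditioned on a further variable $a$, if $S'$ is independent of $(a,x^\circ,y)$.
\end{lemma}

\begin{proof}
By \eqref{taylor} and the bound $\E\|S'\|_\infty^4\le C$,
$$y=x+\nabla g(x)-\eta(1+H)S'+r,\qquad\E\|r\|_2^2\le C\eta^2 .$$
Lemma \ref{ent}(1), with $Q=\eta(1+H^2)^{1/2}$, gives $h(y\mid x)\le m\ln\eta+\LL(1)+C$. On the other hand $h(x\mid y)\ge h(\eta S')\ge m\ln\eta$. Therefore
$$h(x)=h(y)+h(x\mid y)-h(y\mid x)\ge h(y)-\LL(1)-C .$$
The Jacobian at $x$ of the map $w\mapsto w+\theta T\nabla g(w)$ is $\prod_i|1+\theta\kappa_i|$, where the $\kappa_i$ are the eigenvalues of $T^{1/2}HT^{1/2}$. By \eqref{logav}, for some $\theta\in[1,2]$ its logarithm has expectation at least $N^2(\LL(T)-C)$. We conclude by Lemma \ref{bezout} and Lemma \ref{ent}(4). Each step remains valid conditionally on $a$.
\end{proof}

\subsection{Proof of Proposition \ref{amp}}

{\bf First step: the descent.}
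Given $w$ in any dimension, put $y=w+S$ and $\Phi(z)=g(z)+\frac12\|z-y\|_2^2$. With $\alpha=(1+\Lambda)^{-1}$, define
$$z^0=w,\qquad z^{j+1}=z^j-\alpha\nabla\Phi(z^j).$$
Since $\nabla\Phi$ is $\alpha^{-1}$-Lipschitz, $\Phi(z^{j+1})\le\Phi(z^j)-\frac\alpha2\|\nabla\Phi(z^j)\|_2^2$. For $w=w^N$ this gives
$$\frac\alpha2\sum_{j\ge0}\E\|\nabla\Phi(z^j)\|_2^2\le A+\frac m2 .$$
Hence $\E\|\nabla\Phi(z^j)\|_2^2\le\eta^2/2$ for some $j$ bounded independently of $N$. After replacing $\NN$ by an infinite subset, we may assume that $j$ does not depend on $N$. Set $x^\circ=z^j$ and $x=x^\circ+\eta S'$. From $\Phi(x^\circ)\le\Phi(w)$ and $\nabla g(x^\circ)=y-x^\circ+\nabla\Phi(x^\circ)$ we obtain
\begin{equation}\label{sizes}
\E g(x)\le\E g(w^N)+C,\qquad\E\|x-w\|_2^2+\E\|\nabla g(x)\|_2^2\le C(1+A).
\end{equation}

\noindent{\bf Second step: the Hessian in dimension $N$.}
Let $T=T_{J,\lambda}$ and $\theta\in[1,2]$. By \eqref{sizes}, the mean square distance between $T^{-1}(x+\theta T\nabla g(x))$ and $T^{-1}w^N$ is at most $C(1+A)$. We apply Lemma \ref{ent}(2) to these two variables and then multiply both by $T$. This gives
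$$h(x+\theta T\nabla g(x))\le h(w^N+TS)+c .$$
Writing $\LL^N$ for $\LL$ in dimension $N$, we deduce from Lemma \ref{key}, after increasing $c$, that
\begin{equation}\label{flat}
\LL^N(T_{J,\lambda})-\LL^N(1)\le\Gamma^N(J,\lambda)+c .
\end{equation}

\noindent{\bf Third step: transfer to dimension $M$.}
Let $N(M)$ be the largest element of $\NN$ below $\sqrt M$. In dimension $M$ we run the same $j$ steps from $w=a$, with new GUE tuples $S,S'$.

Let $\mathcal Q(w,S,S')$ be any of $g(x)$, $\|x-w\|_2^2$, $\|\nabla g(x)\|_2^2$, $\|\nabla\Phi(x^\circ)\|_2^2$, or the normalized log-determinants that define $\LL(1)$ and $\LL(T_{J,\lambda})$. On a set where $\|(w,S,S')\|_\infty$ is bounded, the Weierstrass theorem allows us to approximate the resolvents and the logarithm by polynomials, uniformly in the dimension. The Hessian is a sum of maps $\zeta\mapsto B\zeta B'$, and the trace of such a map on the space of complex matrices is $\Tr B\Tr B'$. Thus $\mathcal Q$ is a uniform limit of polynomials in the normalized traces of monomials in $(w,S,S')$, and these polynomials do not depend on the dimension.

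By Voiculescu's asymptotic freeness theorem \cite{V91}, \cite[Section 5.4]{AGZ}, and by compactness, there is a continuous function $\mathcal Q_\infty$ such that $\mathcal Q(w,S,S')-\mathcal Q_\infty(\hat\mu_w)$ goes to zero in probability as the dimension goes to infinity, uniformly over deterministic $w$ with $\|w\|_\infty\le R$. Moreover, as $\nabla g$ is bounded, $|\mathcal Q|$ is at most a multiple of $1+\|S\|_2^2+\|S'\|_2^2$, uniformly in $w$. Since $\hat\mu_a-\hat\mu_{w^N}\to0$ in probability, the expectations of $\mathcal Q$ in dimensions $M$ and $N(M)$ differ by $o(1)$.

Consequently, for large $M$, the hypothesis of Lemma \ref{key} and the bounds \eqref{sizes} and \eqref{flat} hold in dimension $M$, with larger constants and the same $\Gamma^N$. This proves (1). The same approximation proves (3).

\noindent{\bf Fourth step: the entropy in dimension $M$.}
Now $h(y\mid a)=h(S)\ge0$. Let $\Psi=x+\theta T_{J,t}\nabla g(x)$, with $\theta$ given by the conditional version of Lemma \ref{key}. By \eqref{sizes},
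$$\E\|\Psi_J-x_J\|_2^2\le C(1+A)t^2,\qquad\E\|\Psi_{J^c}-a_{J^c}\|_2^2\le C(1+A).$$
Lemma \ref{key} and Lemma \ref{ent}(1),(2) therefore give
$$\LL^M(T_{J,t})-\LL^M(1)-C\le h(\Psi_J\mid a)+h(\Psi_{J^c}\mid a)\le h(x_J+tS\mid a)+c ,$$
where the last $S$ is a new GUE tuple. Point (2) follows from \eqref{convex} and \eqref{flat}. \qed

\section{The free energy at low temperature}

\subsection{From polynomials to resolvents}

The function $\phi(x)=\frac{5x}{2(1+x^2)}$ is a combination of $(x\pm\mathrm i)^{-1}$. It is bounded by $5/4$, is $5/2$-Lipschitz, and maps $[-\frac12,\frac12]$ diffeomorphically onto $[-1,1]$. We write $\phi^{-1}$ for the inverse of this restriction, and $\Pi=\max(-1,\min(1,\phi))$. Functions act on tuples matrix by matrix, and they keep their Lipschitz constants for $\|\cdot\|_2$. For $X\in\BB_N$ we set
$$X^\flat=\phi^{-1}(X),\qquad X^\sharp=\phi^{-1}\big(\sqrt{1-X^2}\big).$$
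Given $\beta\ge1$ and $V$ of degree at most $p$ with $|V|\le\beta$, we define a resolvent potential in $2\ell$ matrices by
\begin{equation}\label{deff}
f(y,y')=\tr V(\phi(y))+\beta^2\sum_{i=1}^\ell\tr\big(\phi(y_i)^2+\phi(y_i')^2-1\big)^2 .
\end{equation}
The second term encodes the cutoff. The following lemma is proved in the appendix. Its constants depend only on $\ell$ and $p$.

\begin{lemma}\label{cut}
\begin{enumerate}
\item For $X\in\BB_N$, $f(X^\flat,X^\sharp)=\tr V(X)$ and $\Pi(X^\flat)=X$. If $X$ is random, $h(X^\flat)\ge h(X)-C$.
\item $f(y,y')\ge\tr V(\Pi(y))+\frac12\beta^2\|\phi(y)-\Pi(y)\|_2^2-C$. In particular $\inf f\ge e(V)-C$.
\item Let $Y,Y',Y^0$ be random, with $\E f(Y,Y')\le e(V)+A$, $A\ge0$, $\|Y^0\|_\infty\le\frac12$ and $\E\|Y-Y^0\|_2^2\le\rho^2\le1$. Let $G$ be uniform on $\BB_N$ and independent of them. Then for $t\in[1/\beta,1]$,
$$h\big((1-t)\Pi(Y)+tG\big)\ge h(Y+tS)-C\rho^2\ln(1/t)-C\ln(2+A).$$
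\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{main}}

Fix an integer $K\ge2$ and set
$$n=K^2,\qquad L=\ln\beta,\qquad\Delta=L/K .$$
The symbols $O$ and $o$ refer to $\beta\to\infty$. They may depend on $\ell,p,\psi,K$, but not on $V$ or on the dimensions. We write $F_N=F_N(V,L\psi)$ and prove that
\begin{equation}\label{goal}
\liminf_{M\to\infty}F_M\ge\limsup_{N\to\infty}F_N-\frac{6\ell}KL-o(L).
\end{equation}
This is enough, since $K$ is arbitrary.

Let $\NN$ be a sequence along which $F_N$ tends to its limsup. Let $X^N\in\BB_N$ have density proportional to the integrand in $F_N$, so that
\begin{equation}\label{gibbs}
F_N=h(X^N)-\E\tr V(X^N)-L\,\E\psi(\hat\mu_{X^N}).
\end{equation}
By Jensen's inequality, the right hand side can only decrease if $X^N$ is replaced by another random element of $\BB_N$.

Take an almost minimizer $X$ of $\tr V$ in some fixed dimension, and integrate over $(1-\beta^{-1})X^\uparrow+\beta^{-1}\BB_M$. This gives
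$$\liminf_MF_M\ge-e(V)-(\ell+\|\psi\|_\infty)L-O(1).$$
As $h(X^N)\le\ell/2$, this proves \eqref{goal} unless, for all large $N\in\NN$,
\begin{equation}\label{low}
\E\tr V(X^N)\le e(V)+(\ell+2\|\psi\|_\infty+1)L .
\end{equation}
We assume \eqref{low} from now on, and write $X^\flat$ for $(X^N)^\flat$.

\medskip\noindent{\bf First step: choice of the scales.}
By Lemma \ref{ent}, the function $\mathsf h(s)=h(X^\flat+e^{-s}S)$ is non-increasing and $\ell$-Lipschitz, $\mathsf h\ge h(X^\flat)$, and $0\le\mathsf h(0)\le\ell$. For $1\le k\le K$ and $s\in[0,\Delta]$, put
$$\nu_k=\frac\Delta{n^{2k}},\qquad\gamma_k=\frac{\mathsf h(s+k\Delta-\nu_k)-\mathsf h(s+k\Delta)}{\nu_k}.$$
One can think of $\gamma_k$ as the codimension of the distribution of $X^\flat$ at scale $e^{-s-k\Delta}$. We have
$$\int_0^\Delta\gamma_k\,ds\le\mathsf h(k\Delta)+\ell\nu_k-\mathsf h((k+1)\Delta).$$
By the Arzel\`a--Ascoli theorem we may assume that $\mathsf h$ converges uniformly on $[0,2L]$ along $\NN$. Summing over $k$, we can then fix $s$, independent of $N$, such that for all large $N\in\NN$,
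\begin{equation}\label{sumgamma}
\Delta\sum_{k=1}^K\gamma_k\le-h(X^\flat)+\ell\Delta+\ell+1 .
\end{equation}
Set $\sigma_k=e^{-s-k\Delta}$ for $1\le k\le K+1$, and $\sigma_0=\sigma_1$. Set $\lambda_k=e^{\nu_k}$ and $r_k=\lambda_k\sigma_k$ for $1\le k\le K$, and $r_{K+1}=0$. For large $\beta$ we have $r_{k+1}\le r_k/2$.

\medskip\noindent{\bf Second step: the tree of replicas.}
For $0\le k\le K$, let
$$Z_k=X^\flat+\sum_{j=k+1}^K(r_j^2-r_{j+1}^2)^{1/2}S_j .$$
Then $Z_0,\dots,Z_K$ is a Markov chain, $Z_k$ has the law of $X^\flat+r_{k+1}S$, and $Z_K=X^\flat$. Since $h(Z_{k-1}\mid Z_k+\sigma_kS)\ge h(Z_{k-1}\mid Z_k)\ge\ell\ln r_k$,
\begin{align}
h(Z_k+\sigma_kS\mid Z_{k-1})&\ge h(Z_k+\sigma_kS)+\ell\ln r_k-h(Z_{k-1})\nonumber\\
&\ge\ell\ln\sigma_k+(\ell-\gamma_k)\nu_k .\label{post}
\end{align}

Consider the rooted tree of depth $K$ in which every vertex that is not a leaf has $n$ children. Let $|v|$ be the depth of a vertex $v$, $v^-$ its parent, and write $v'\preceq v$ if $v'$ is $v$ or an ancestor of $v$. We attach random tuples $Z_v$ to the vertices. The root $\emptyset$ carries a copy of $Z_0$. Given the previous generations, the $Z_v$ with $|v|=k$ are independent, and $Z_v$ has the law of $Z_k$ given $Z_{k-1}=Z_{v^-}$. Define
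$$w_\emptyset=\frac{Z_\emptyset}{\sigma_0},\qquad w_v=\frac{Z_v-Z_{v^-}}{\sigma_{|v|}}\quad(v\ne\emptyset),\qquad w_v'=\phi(Z_v)^\sharp\quad(|v|=K).$$
Let $w^N$ be the tuple of all these matrices. For any tuple $w$ indexed in this way, set
$$Y_v(w)=\sum_{v'\preceq v}\sigma_{|v'|}w_{v'},\qquad g(w)=\frac1{n^K}\sum_{|v|=K}f(Y_v(w),w_v').$$
Then $g$ is a resolvent potential whose format depends only on $\ell,p,K$. Each leaf $Y_v(w^N)=Z_v$ has the law of $X^\flat$. By Lemma \ref{cut} and \eqref{low},
$$\E g(w^N)=\E\tr V(X^N)\le\inf g+O(L).$$
For fixed $\beta$, $\|w^N\|_\infty$ is bounded with probability going to one. So Proposition \ref{amp} applies with $A=O(L)$ and $c=O(\ln L)$. We use it for the pairs $(J_k,\lambda_k)$, $1\le k\le K$, where $J_k$ indexes the matrices of the tuples $w_v$ with $|v|=k$.

\medskip\noindent{\bf Third step: bound on $\Gamma^N$.}
Let $y=w^N+S$. We split $y$ into $y_{J_k}$, the part $y_<$ of depth less than $k$, and the remaining part $y_>$, which includes the variables $w'_v$. Then
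\begin{align*}
\Gamma^N(J_k,\lambda_k)&=h(w_{J_k}+\lambda_kS\mid y_<,y_>)-h(y_{J_k}\mid y_<,y_>)\\
&\le h(w_{J_k}+\lambda_kS)-h(y_{J_k}\mid y_<)+I(y_{J_k};y_>\mid y_<).
\end{align*}
We have $\E\|w_v\|_2^2\le\ell\lambda_j^2$ when $|v|=j\ge1$. So the first term is at most $n^k\ell\nu_k+O(1)$. Conditioning further on the generations before $k$ and using \eqref{post}, we find $h(y_{J_k}\mid y_<)\ge n^k(\ell-\gamma_k)\nu_k$. The mutual information is at most
$$h(y_>)-h(S_>)\le\ell\sum_{j>k}n^j\nu_j+O(1)\le\frac{2\ell}nn^k\nu_k+O(1).$$
Hence $\Gamma^N(J_k,\lambda_k)\le n^k\nu_k(\gamma_k+2\ell/n)+O(1)$.

Let $a$ and $x$ be given by Proposition \ref{amp} in a large dimension $M$, and put $u=x-a$ and $t=e^{-\Delta}$. Since $\Delta/\nu_k=O(1)$, we obtain $\E\|u\|_2^2=O(L)$ and
\begin{equation}\label{level}
h(u_{J_k}+tS\mid a)\ge-n^k\Delta\Big(\gamma_k+\frac{2\ell}n\Big)-O(\ln L).
\end{equation}

\medskip\noindent{\bf Fourth step: the entropy of a leaf.}
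In this step all entropies are conditional on $a$. We show that the contributions \eqref{level} add up along a typical branch. Let $z_v=Y_v(u)$, so that $\E\|z_v\|_2^2=O(Le^{-2\Delta})$, and set
$$\mathcal E_k=\frac1{n^k}\sum_{|v|=k}h(z_v+\sigma_{k+1}S).$$
We have $\mathcal E_0\ge\ell\ln\sigma_1\ge-2\ell\Delta$. Fix $v$ of depth $k-1$, with children $v_1,\dots,v_n$. Note that $\sigma_{k+1}=t\sigma_k$, and put
$$\zeta=z_v+\sigma_{k+1}S_0,\qquad\omega_j=u_{v_j}+tS_j,\qquad\xi_j=\zeta+\sigma_k\omega_j=z_{v_j}+\sigma_{k+1}(S_0+S_j),$$
with new GUE tuples. Then
$$h(\xi_j)=h(\xi_j\mid\zeta)+I(\xi_j;\zeta)=\ell\ln\sigma_k+h(\omega_j\mid\zeta)+I(\xi_j;\zeta).$$
Let $\bar\zeta=\zeta+\sigma_kS$. As $\E\|\bar\zeta-\xi_j\|_2^2=O(L)\sigma_k^2$, the data processing inequality and Lemma \ref{ent}(1) give
$$I(\xi_j;\zeta)\ge h(\bar\zeta)-h(\bar\zeta\mid\xi_j)\ge h(z_v+\sigma_kS)-\ell\ln\sigma_k-O(\ln L).$$
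The cost of conditioning on $\zeta$ is shared between the $n$ children. Indeed $I(z_v;\zeta)\le\ell\ln(1/\sigma_{k+1})+O(1)\le2\ell L+O(1)$, so that
$$\sum_{j=1}^nh(\omega_j\mid\zeta)\ge h(\omega_1,\dots,\omega_n)-I(z_v;\zeta)\ge h(\omega_1,\dots,\omega_n)-2\ell L-O(1).$$
Finally $h(z_{v_j}+\sigma_{k+1}S)\ge h(\xi_j)-\ell\ln\sqrt2$ by Lemma \ref{ent}(3). Together these bounds give
$$\frac1n\sum_{j=1}^nh(z_{v_j}+\sigma_{k+1}S)\ge h(z_v+\sigma_kS)+\frac{h(\omega_1,\dots,\omega_n)}n-\frac{2\ell L}n-O(\ln L).$$
We average over $v$ and use the subadditivity of entropy and \eqref{level}:
$$\mathcal E_k\ge\mathcal E_{k-1}-\Delta\Big(\gamma_k+\frac{2\ell}n\Big)-\frac{2\ell L}n-O(\ln L).$$
We sum over $k$. By \eqref{sumgamma}, Lemma \ref{cut}(1) and $n=K^2$,
\begin{equation}\label{leaf}
\mathcal E_K\ge h(X^N)-\frac{6\ell}KL-O(\ln L).
\end{equation}

\medskip\noindent{\bf Fifth step: conclusion.}
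Choose a leaf $v$ uniformly at random, and put $Y=Y_v(x)$, $Y'=x_v'$ and $Y^0=Y_v(a)$. Then $Y^0$ has the law of $(X^\flat)^\uparrow$, $\E\|Y-Y^0\|_2^2=O(Le^{-2\Delta})$, and
$$\E f(Y,Y')=\E g(x)\le\E\tr V(X^N)+O(1).$$
Since $\sigma_{K+1}\le1/\beta$, we have $h(Y+\beta^{-1}S)\ge\mathcal E_K$. Let $G$ be uniform on $\BB_M$ and independent, and set
$$\widetilde X=(1-\beta^{-1})\Pi(Y)+\beta^{-1}G\in\BB_M .$$
By Lemma \ref{cut}(2),(3),
$$h(\widetilde X)\ge\mathcal E_K-O(\ln L),\qquad\E\tr V(\widetilde X)\le\E\tr V(X^N)+O(1).$$
Moreover $\E\|\widetilde X-\Pi(Y^0)\|_2^2=o(1)$, and $\Pi(Y^0)$ has the law of $(X^N)^\uparrow$. By uniform continuity, $\E\psi(\hat\mu_{\widetilde X})=\E\psi(\hat\mu_{X^N})+o(1)$ for large $M$. We use $\widetilde X$ as a competitor in dimension $M$. With \eqref{gibbs} and \eqref{leaf} this gives $F_M\ge F_{N(M)}-6\ell L/K-o(L)$ for all large $M$, which is \eqref{goal}. \qed

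\subsection{Proofs of Corollaries \ref{nocut} and \ref{ldp}}

Under the hypothesis of Corollary \ref{nocut},
$$N^{-2}\ln I_N(V_\beta)-F_N(V_\beta(\beta^a\,\cdot))\longrightarrow a\ell\ln\beta\qquad(N\to\infty).$$
The coefficients of $V_\beta(\beta^a\,\cdot)$ are bounded by a fixed power of $\beta$, so Theorem \ref{main} applies.

For Corollary \ref{ldp}, let $\Lambda^+_\beta(\psi)$ and $\Lambda^-_\beta(\psi)$ be the limsup and the liminf in $N$ of
$$\big(F_N(V_\beta,\psi\ln\beta)-F_N(V_\beta)\big)/\ln\beta .$$
These functions are $1$-Lipschitz on the separable space $C(\Sigma)$ and vanish at $0$. We have $|V_\beta|\le C\beta$, and replacing $\psi\ln\beta$ by $\psi\ln(C\beta)$ changes $F_N$ by $O(1)$. So $\Lambda^+_\beta-\Lambda_\beta^-\to0$ pointwise by Theorem \ref{main}. Along a subsequence $\beta_k$, both converge to the same limit $\Lambda_\infty$.

If $N_k$ grows fast enough, the normalized log-Laplace transforms at $(\beta_k,N_k)$ also converge to $\Lambda_\infty$. By Bryc's theorem \cite[Theorem 4.4.2]{DZ}, this convergence on a compact space implies the large deviation principle at speed $N_k^2\ln\beta_k$, with rate function
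$$\mathcal I(\tau)=\sup_\psi\{-\psi(\tau)-\Lambda_\infty(\psi)\}.$$
This function does not depend on $(N_k)$. Given $\OO$ or $\KK$, we conclude by choosing $N_k$ so that it also realizes the inner liminf or limsup up to $o(1)$. \qed

\section{The dimension of the ground states}

\subsection{Proof of Theorem \ref{dim}}

We may assume that $|U|\le1$. Put $L=\ln(1/\sigma)$. By the definition of $\overline D_\sigma(\tau)$, there are $\sigma$-separated sets $\mathcal S_N\subset\BB_N$, for $N$ in an infinite set $\NN$, whose empirical distributions converge uniformly to $\tau$ and such that $N^{-2}\ln|\mathcal S_N|\ge\overline D_\sigma(\tau)-1$. Let $X^N$ be uniform on $\mathcal S_N$.

For $\beta\ge1$, let $f$ be given by \eqref{deff} with $V=\beta U$, and set
$$w^N=\big((X^N)^\flat/\sigma,\,(X^N)^\sharp\big),\qquad g(w,w')=f(\sigma w,w').$$
By Lemma \ref{cut}, $\E g(w^N)\le\inf g+C$ for large $N$. The constants in Proposition \ref{amp} are therefore independent of $\beta$ and $\sigma$.

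Let $J$ index the first $\ell$ matrices. The possible values of $w_J^N$ are $2/5$-separated. For $G$ uniform on $\BB_N$, the variable $w_J^N+G/(10\sqrt\ell)$ is thus uniform on a disjoint union of $|\mathcal S_N|$ sets of measure $e^{O(N^2)}$. Lemma \ref{ent}(2) gives $h(w^N_J+S)\ge\overline D_\sigma(\tau)-C$. Conditioning on $w^N_{J^c}+S'$ decreases this entropy by at most $C$, because $w^N_{J^c}$ is bounded. Hence
$$\Gamma^N(J,1/\sigma)\le\ell L-\overline D_\sigma(\tau)+C .$$

Let $x$ be given by Proposition \ref{amp}, and put $Y=\sigma x_J$, $Y'=x_{J^c}$ and $Y^0=\sigma a_J$. Then $\E\|Y-Y^0\|_2^2\le C\sigma^2$ and $\E f(Y,Y')\le\beta e(U)+C$. Point (2) of the proposition and Lemma \ref{cut}(3) show that, for $1/\beta\le t\le\sigma$ and all large $M$,
\begin{equation}\label{dimlow}
h\big((1-t)\Pi(Y)+tG\big)\ge(d-\ell)\ln(1/t)-C_\sigma,\qquad d=\frac{\overline D_\sigma(\tau)-C}L .
\end{equation}
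Here $G$ is uniform on $\BB_M$, we used $\sigma^2\le1/L$, and $C_\sigma$ does not depend on $\beta$ or $t$.

By point (3), $\hat\mu_{\Pi(Y)}$ converges in probability to some $\tau_\beta\in\Sigma$ within distance $C\sigma$ of $\tau$. By Lemma \ref{cut}(2), $\tau_\beta(U)\le e(U)+C/\beta$. Let $\tau'$ be a limit point of $\tau_\beta$ as $\beta\to\infty$. It is a ground state within distance $C\sigma$ of $\tau$.

Fix $t\le\sigma$ and an open set $\OO\ni\tau'$, and choose $\beta\ge1/t$ with $\tau_\beta\in\OO$. With probability going to one, $\Pi(Y)$ belongs to $\mathcal A_M=\{X\in\BB_M:\hat\mu_X\in\OO\}$. Take a minimal covering of $\mathcal A_M$ by balls of radius $t$, and let $b$ be the center closest to $\Pi(Y)$. Then $\E\|(1-t)\Pi(Y)+tG-b\|_2^2\le Ct^2$ for large $M$. Conditioning on $b$ and using Lemma \ref{ent}(1), we get
$$h\big((1-t)\Pi(Y)+tG\big)\le M^{-2}\ln\Cov_t(\mathcal A_M)-\ell\ln(1/t)+C .$$
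With \eqref{dimlow}, this gives $\underline D_t(\tau')\ge d\ln(1/t)-C_\sigma-C$ for all $t\le\sigma$. Hence $\underline\delta_0(\tau')\ge d$. \qed

\subsection{Proof of Corollary \ref{cordim}}

Given $\tau\in\GG\cap\OO$, we apply Theorem \ref{dim} along a sequence $\sigma\to0$ which realizes $\delta_0(\tau)$. Eventually $\tau'\in\OO$, and (1) follows.

If $\KK\subset\Sigma$ is closed, covering the compact set $\GG\cap\KK$ by finitely many neighborhoods gives
\begin{equation}\label{compact}
\lim_{\eta\to0}\limsup_{N\to\infty}\frac1{N^2}\ln\Cov_t\{X\in\ZZ_N(\eta):\hat\mu_X\in\KK\}\le\sup_{\GG\cap\KK}\overline D_t .
\end{equation}
For $\KK=\Sigma$ and small $t$, the right hand side is at most $\delta(U)\ln(1/t)+C$ by Theorem \ref{dim}. Conversely, $\liminf_NN^{-2}\ln\Cov_t(\ZZ_N(\eta))\ge\underline D_t(\tau)$ for all $\tau\in\GG$ and $\eta>0$. Together with (1), this proves (2).

By amplification, $e(U_1+U_2)=e(U_1)+e(U_2)$. So the set $\ZZ_N(\eta)$ of $U_1+U_2$ contains the product of the sets $\ZZ_N(\eta/2)$ of $U_1$ and $U_2$, and is contained in the product of their sets $\ZZ_N(\eta)$. Covering numbers are multiplicative up to a bounded change of radius. Thus (3) follows from the two versions of (2). \qed

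\subsection{Proof of Theorem \ref{select}}

The polynomial $W$ changes all the integrals by factors $e^{O(N^2)}$, so we may take $W=0$. Put $L=\ln\beta$ and
$$\mathcal F_N(\mathcal A)=\frac1{N^2}\ln\int_{\BB_N}1_{\hat\mu_X\in\mathcal A}\;e^{-N^2\beta(\tr U(X)-e(U))}\,dX .$$

\noindent{\bf Lower bound.}
Let $\OO$ be open, $\tau\in\GG\cap\OO$ and $t=\beta^{-1/2}$. If $\hat\mu_X$ is close enough to $\tau$, then $\tr U(X)\le e(U)+t^2$ and the gradient of $\tr U$ at $X$ has norm at most $t$. On $(1-t)X+t\BB_N$ we then have $\tr U\le e(U)+Ct^2$ and, if $\beta$ is large, the empirical distribution lies in $\OO$. These sets are disjoint when $X$ runs over a $3\sqrt\ell\,t$-separated family. Therefore
$$\liminf_N\mathcal F_N(\OO)\ge\underline D_{3\sqrt\ell\,t}(\tau)+\ell\ln t-C\ge\tfrac12(\underline\delta_0(\tau)-\ell)L-o(L).$$

\noindent{\bf Upper bound.}
Let $\KK$ be closed and $\OO\supset\KK$ open. Choose a closed neighborhood $\KK'\subset\OO$ of $\KK$, and $A>0$. The region where $\beta(\tr U-e(U))>AL$ contributes at most $(C\beta^{-A})^{N^2}$. Let $t=2\kappa(AL/\beta)^{1/2}$. By Assumption \ref{nondeg}, for large $\beta$, small $\eta$ and large $N$, the other points with $\hat\mu_X\in\KK$ are within distance $t$ of $\{X\in\ZZ_N(\eta):\hat\mu_X\in\KK'\}$. A ball of radius $2t$ has measure at most $(Ct)^{\ell N^2}$. By \eqref{compact} and Theorem \ref{dim},
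$$\limsup_N\mathcal F_N(\KK)\le\max\Big\{-AL,\ \tfrac12\big(\sup_{\GG\cap\OO}\delta_0-\ell\big)L\Big\}+O(\ln L).$$

We divide by $L$, and let $\beta$ and then $A$ go to infinity. By Corollary \ref{cordim}(1), $\sup_{\GG\cap\OO}\underline\delta_0=\sup_{\GG\cap\OO}\delta^+$. By compactness, $\inf_{\OO\supset\KK}\sup_{\GG\cap\OO}\delta_0=\sup_{\GG\cap\KK}\delta^+$. The case $\KK=\OO=\Sigma$ gives the free energy, and the large deviation bounds follow by subtracting it. \qed

\section{A potential without a low temperature expansion}

We prove Proposition \ref{example}. By scaling, we may use the cutoff $\|X\|_\infty\le2$. Choose $\zeta$ on the unit circle such that, for infinitely many $q$, there is a primitive $q$-th root of unity $\zeta_q$ with $|\zeta-\zeta_q|\le e^{-q^2}$. Such a number exists by Baire's theorem. Below, $q$ is a large integer with this property, so that $|\zeta^j-1|\ge1/q$ for $1\le j<q$.

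Let $k=160$. The variables are Hermitian matrices $Y_1,\dots,Y_k$ and the real and imaginary parts of four matrices $u,w,z,c$. We take $U=\sum_{i=1}^5P_i^*P_i$, where
\begin{gather*}
P_1=u^*u-1,\quad P_2=w^*w-1,\quad P_3=uw-\zeta wu,\quad P_4=(2-w)z-1,\\
P_5=\sum_{j=1}^kY_j^2-\frac{z+z^*-1}2+c^*c-cc^* .
\end{gather*}

\noindent{\bf Upper bound at $\beta=q^8$.}
The region where $\tr U>q^{-4}$ contributes at most $(Ce^{-q^4})^{N^2}$. Assume that $\tr U\le q^{-4}$. Then $u$ and $w$ are within distance $q^{-2}$ of unitary matrices $\tilde u,\tilde w$, and $\|z-(2-\tilde w)^{-1}\|_2\le Cq^{-2}$. Moreover $\|\tilde u\tilde w^j\tilde u^*-\zeta^j\tilde w^j\|_2\le Cjq^{-2}$. Taking the trace, we find $|\tr\tilde w^j|\le Cj/q$ for $1\le j<q$. The trace of $P_5$ now gives
$$\sum_{j=1}^k\tr Y_j^2\le\sum_{j\ge1}2^{-j-1}|\tr\tilde w^j|+Cq^{-2}\le C/q .$$
The set of such $Y$ has measure at most $(C/q)^{kN^2/2}$. Hence
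$$\limsup_NF_N(\beta U)\le-\frac k2\ln q+C=-10\ln\beta+C .$$

\noindent{\bf Lower bound at $\beta=e^{q^2}$.}
In dimension $q$, let $u,w$ be the shift and clock matrices with $uw=\zeta_qwu$, and let $z=(2-w)^{-1}$. The normalized trace of $\frac12(z+z^*-1)$ is
$$b=\sum_{j\ge1}2^{-jq-1}\ge2^{-q-1}.$$
The matrix $B=\frac12(z+z^*-1)-b$ has trace zero and norm at most one. So we can order an orthonormal eigenbasis $(e_i)$ in such a way that the partial sums $s_i$ of the eigenvalues stay in $[-1,1]$. The cyclic shift $ce_i=\sqrt{1+s_i}\,e_{i+1}$ satisfies $c^*c-cc^*=B$. For these matrices $P_1=P_2=P_4=0$, $\|P_3\|_\infty\le1/\beta$ and $P_5=\sum_jY_j^2-b$. Letting $q\to\infty$ shows that $e(U)=0$.

In dimension $N$, let the real and imaginary parts of $u,w,z,c$ vary within operator norm $1/\beta$ of their amplifications. Let $Y_2,\dots,Y_k$ be arbitrary with norm at most $\sqrt{b/k}$, and let $Y_1$ be within operator norm $1/\beta$ of $(b-\sum_{j\ge2}Y_j^2)^{1/2}$. On this set $\beta\tr U\le C$ for large $N$. Its measure gives
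$$\liminf_NF_N(\beta U)\ge-9\ln\beta-Cq=-9\ln\beta-C\sqrt{\ln\beta}.$$
This proves the proposition. \qed

\section{Appendix}

\subsection{Entropy inequalities}

We first note that there is an absolute constant $C$ such that, for all real $(u,v)\ne(0,0)$,
\begin{equation}\label{logav}
\int_1^2\ln|u+\theta v|\,d\theta\ge\tfrac12\ln(u^2+v^2)-C .
\end{equation}
Indeed, by homogeneity it suffices to consider $u^2+v^2=1$, and the integral is finite and continuous on this circle.

\begin{lemma}\label{ent}
Let $X\in\HH_N^m$ be random. All tuples are assumed to have finite second moments, and $C$ depends only on $m$. The following bounds hold, as well as their versions conditioned on a further variable.
\begin{enumerate}
\item If $b\in\HH_N^m$ and a positive definite operator $Q$ on $\HH_N^m$ are functions of a variable $Z$, then
$$h(X\mid Z)\le N^{-2}\E\ln\det Q+\tfrac12\E\|Q^{-1}(X-b)\|_2^2.$$
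In particular $h(X\mid Z)\le m\ln r+1/2$ if $\E\|X-b\|_2^2\le r^2$.
\item Let $G$ be a GUE tuple or be uniform on $\{\|\cdot\|_\infty\le1\}$, independent of $(X,Z)$. If $\E\|Z-X\|_2^2\le d^2t^2$ with $d\ge2$, then $h(Z)\le h(X+tG)+C\ln d$.
\item $h(X+tS)\ge\max(h(X),m\ln t)$, and for $t\le t'$,
$$0\le h(X+t'S)-h(X+tS)\le m\ln(t'/t).$$
\item Let $\Psi$ be a smooth map of $\HH_N^m$ for which almost every point has at most $e^{BN^2}$ regular preimages. If $h(X)$ and $\E\ln|\det D\Psi(X)|$ are finite, then
$$h(\Psi(X))\ge h(X)+N^{-2}\E\ln|\det D\Psi(X)|-B .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Point (1) is the positivity of the relative entropy with respect to the law of $b+QS$.

For (2), we may assume that $h(Z)$ is finite. Let $Y=X+tG$. Then $h(Y\mid Z)\ge h(tG)\ge m\ln t-C$, while $h(Z\mid Y)\le m\ln(dt)+C$ by (1). We conclude with $h(Z)=h(Y)+h(Z\mid Y)-h(Y\mid Z)$.

For (3), adding independent noise increases the entropy, and it decreases the mutual information $I(X;X+tS)=h(X+tS)-m\ln t-m/2$.

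For (4), let $\varrho$ and $\varrho'$ be the densities of $X$ and $\Psi(X)$. By Jensen's inequality and the area formula,
$$\E\ln\frac{\varrho'(\Psi(X))\,|\det D\Psi(X)|}{\varrho(X)}\le\ln\int\varrho'(\Psi(w))\,|\det D\Psi(w)|\,dw\le BN^2 .\qedhere$$
\end{proof}

\subsection{Proof of Lemma \ref{cut}}

Let $\chi$ be a smooth real function. The eigenvalues of the differential of $Y\mapsto\chi(Y)$ on $\HH_N$ are the $N^2$ divided differences $\chi^{[1]}(y_a,y_b)=(\chi(y_a)-\chi(y_b))/(y_a-y_b)$ at the eigenvalues of $Y$. For $\phi$ we have
$$\phi^{[1]}(x,y)=\frac52\,\frac{1-xy}{(1+x^2)(1+y^2)} .$$
This is bounded by $5/2$, which proves the entropy bound in (1). The rest of (1) is clear.

If $B$ is Hermitian and $B'\ge0$, then $\tr((B+B')B_+)\ge\tr B_+^2$, so that $\|B+B'\|_2\ge\|B_+\|_2$. Since $(x^2-1)_+\ge(|x|-1)_+$, the second term of \eqref{deff} is at least $\beta^2r^2$, where $r=\|\phi(y)-\Pi(y)\|_2$. The first term is at least $\tr V(\Pi(y))-C\beta r$. This proves (2).

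For (3), let $Y_t=Y+tS$ and $\chi_\theta=\phi+\theta t\arctan$, with $\theta\in[1,2]$. The derivative of $\chi_\theta$ has at most two zeros. So a tuple of matrices with simple spectra has at most $3^{\ell N}$ preimages under $\chi_\theta$. We have $\arctan^{[1]}(x,y)\ge(1+x^2)^{-1}(1+y^2)^{-1}$, and $\phi^{[1]}\ge1/4$ on $[-\frac34,\frac34]^2$. By \eqref{logav},
$$\int_1^2\ln|\chi_\theta^{[1]}(x,y)|\,d\theta\ge-\big(1_{|x|>3/4}+1_{|y|>3/4}\big)\ln\frac1t-\ln(1+x^2)-\ln(1+y^2)-C .$$
By the Hoffman--Wielandt inequality, the expected number of eigenvalues of the matrices of $Y_t$ outside $[-\frac34,\frac34]$ is at most
$$16N\,\E\|Y_t-Y^0\|_2^2\le16N(\rho^2+\ell t^2).$$
Also $\E\|Y_t\|_2^2\le C$ and $t^2\ln(1/t)\le1$. Lemma \ref{ent}(4) therefore provides $\theta$ such that
$$h(\chi_\theta(Y_t))\ge h(Y_t)-C\rho^2\ln(1/t)-C .$$
By (2) and $t\ge1/\beta$, we have $\E\|\chi_\theta(Y_t)-(1-t)\Pi(Y)\|_2^2\le C(1+A)t^2$. Lemma \ref{ent}(2) completes the proof. \qed

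\end{document}
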